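\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ns}{\operatorname{ns}}
\newcommand{\nr}{\operatorname{nr}}

\begin{document}

\thispagestyle{plain}

\title{A short proof of the $5^{n/4}$ bound for nonisomorphic subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Czabarka, Sz\'ekely and Wagner proved that the largest number of nonisomorphic subtrees in a tree of order $n$ is $\Theta(5^{n/4})$, and that the same holds in the rooted setting. Their argument involves ten exceptional trees and a computer check of $576$ cases. We give a short proof that needs neither.
\end{abstract}

\maketitle

\section{Introduction}

The enumeration of subtrees has a long history, which includes Jamison's work on their mean order \cite{jamison} and the extremal results of Sz\'ekely and Wang \cite{szekelywang}. Counting them up to isomorphism is harder: Goldberg and Jerrum \cite{goldbergjerrum} showed that this problem is \#P-complete. Nevertheless, Czabarka, Sz\'ekely and Wagner \cite{csw} found the order of magnitude of the largest possible count, namely $\Theta(5^{n/4})$ for trees with $n$ vertices.

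The difficult part of their theorem is an upper bound for rooted trees. They prove it by an induction that deletes branches at the root. This requires a strengthened hypothesis, which fails for ten small trees. The combinations of these trees are then reduced to $576$ cases, which are left to a computer. We are not aware of any other proof.

The new idea in this note is to prune a branch to a smaller one instead of deleting it. The induction then runs on the desired inequality itself, and only three kinds of branches survive, of orders $1$, $2$ and $4$. Trees with such branches are easily handled by hand. Several ingredients come from \cite{csw}: the lower bound construction (used here in a simplified form), the passage to rooted trees, and the counting of subtrees branch by branch, with unordered pairs for two equal branches. No result of that paper is assumed.

We keep the notation of \cite{csw}. The order of a tree $T$ is $|T|$, and $\ns(T)$ counts the isomorphism classes of its subtrees. If $T$ is rooted, a \emph{root subtree} is a subtree that contains the root, and $\nr(T)$ counts the \emph{types} of root subtrees, that is, their classes under root-preserving isomorphism. The maxima of $\ns(T)$ and $\nr(T)$ over trees of order $n$ are $S_n$ and $R_n$. The \emph{branches} of a rooted tree are the components left by deleting the root, each rooted at its child of the root.

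Throughout, $\lambda = 5^{1/4}$. Table~\ref{tab:values} lists its first powers. The values of $R_n$, taken from \cite{csw}, are not used below, but they show how little room the bound $R_n \leq \lambda^n$ leaves.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l||c|c|c|c|c|c|c|c|}
\hline
$n$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\
\hline
$\lambda^n$ & 1.495 & 2.236 & 3.343 & 5 & 7.476 & 11.180 & 16.718 & 25 \\
\hline
$R_n$ & 1 & 2 & 3 & 5 & 7 & 11 & 16 & 24 \\
\hline
\end{tabular}
\medskip
\end{center}
\caption{Powers of $\lambda$, truncated to three decimals, compared with $R_n$.}\label{tab:values}
\end{table}

\section{The growth of $S_n$ and $R_n$}

As in \cite{csw}, there are three tasks, one for each part of Proposition~\ref{prop:main}:
\begin{itemize}
\item exhibit trees that give the lower bounds,
\item reduce the upper bound for $S_n$ to the one for $R_n$,
\item show that $R_n \leq \lambda^n$.
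\end{itemize}

Let $P_1$ and $P_2$ be the rooted trees of order $1$ and $2$, and let $E$ be the rooted tree whose two branches are $P_1$ and $P_2$ (Figure~\ref{fig:trees}). The types of root subtrees of $E$ are $P_1$, $P_2$, the two rooted trees of order $3$, and $E$ itself. Thus
$$\nr(E) = 5 = \lambda^{|E|}.$$
The third task relies on the following lemma, whose first part is the pruning inequality.

\begin{lemma}\label{lem:main}\
\begin{enumerate}
\item[1.] Let $B$ be a branch of a rooted tree $T$, and let $C$ be a root subtree of $B$. Write $T-B$ for the tree obtained by deleting $B$, and $T_C$ for the tree obtained by pruning $B$ to $C$. Then
\begin{equation}\label{eq:prune}
\nr(T) \leq \nr(T_C) + \bigl(\nr(B) - \nr(C)\bigr) \nr(T-B).
\end{equation}
\item[2.] The rooted tree whose branches are $x$ copies of $P_1$ and $y$ copies of $P_2$ has exactly
$$N(x,y) = \tfrac12 (y+1)(2x+y+2)$$
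types of root subtrees. Moreover,
\begin{equation}\label{eq:double}
N(x,y+1) \leq 2N(x,y) \qquad \text{for } y \geq 1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}\
\begin{enumerate}
\item[1.] The type of a root subtree $U$ of $T$ is determined by the types of $U \cap B$ (which may be empty) and $U - B$. If $U \cap B$ is empty or has the type of a root subtree of $C$, then $U$ has the type of a root subtree of $T_C$. Otherwise there are $\nr(B) - \nr(C)$ possible types for $U \cap B$, and $\nr(T-B)$ for $U-B$.
\item[2.] A root subtree has $j$ branches $P_2$, where $0 \leq j \leq y$, and any number from $0$ to $x+y-j$ of branches $P_1$. Summing $x+y-j+1$ over $j$ gives the formula. For $y \geq 1$,
\[
\frac{N(x,y+1)}{N(x,y)} = \frac{y+2}{y+1} \cdot \frac{2x+y+3}{2x+y+2} \leq \frac32 \cdot \frac43 = 2. \qedhere
\]
\end{enumerate}
\end{proof}

\begin{figure}[htbp]
\begin{center}
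\begin{tikzpicture}[scale=0.8,
  vx/.style={fill=black,circle,inner sep=1.4pt},
  rt/.style={fill=black,rectangle,inner sep=2.4pt}]
\node[rt] at (0,0) {};
\node at (0,-0.6) {$P_1$};

\draw (1.3,0)--(1.3,0.7);
\node[rt] at (1.3,0) {};
\node[vx] at (1.3,0.7) {};
\node at (1.3,-0.6) {$P_2$};

\draw (2.5,0.7)--(2.8,0)--(3.1,0.7)--(3.1,1.4);
\node[rt] at (2.8,0) {};
\node[vx] at (2.5,0.7) {};
\node[vx] at (3.1,0.7) {};
\node[vx] at (3.1,1.4) {};
\node at (2.8,-0.6) {$E$};

\draw (5,0)--(9,0);
\draw[dotted] (9,0)--(11,0);
\draw (11,0)--(14,0);
\node[rt] at (5,0) {};
\foreach \p in {6,7,8,9,11,12,13,14} {\node[vx] at (\p,0) {};}
\foreach \p in {8,9,11} {
  \draw (\p-0.3,0.7)--(\p,0)--(\p+0.3,0.7)--(\p+0.3,1.4);
  \node[vx] at (\p-0.3,0.7) {};
  \node[vx] at (\p+0.3,0.7) {};
  \node[vx] at (\p+0.3,1.4) {};
}
\node at (9.5,-0.6) {$Q$};
\end{tikzpicture}
\end{center}
\caption{The trees $P_1$, $P_2$, $E$, and copies of $E$ along a path $Q$. Squares mark the roots.}\label{fig:trees}
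\end{figure}

\begin{prop}\label{prop:main}
For every $n \geq 1$:
\begin{enumerate}
\item[1.] $R_n \geq \lambda^{n-9}$ and $S_n \geq \frac12 \lambda^{n-9}$,
\item[2.] $S_n \leq R_1 + R_2 + \cdots + R_n$,
\item[3.] $R_n \leq \lambda^n$.
\end{enumerate}
\end{prop}

\begin{proof}\
\begin{enumerate}
\item[1.] We may assume $n \geq 10$. Put $m = \lfloor (n-6)/4 \rfloor$, so that $5^m \geq \lambda^{n-9}$. Take a path $Q$ with $n-3m \geq m+6$ vertices, and select $m$ vertices at distance at least $3$ from both ends. Identify each of them with the root of its own copy of $E$. This gives a tree of order $n$ (Figure~\ref{fig:trees}).

Keeping $Q$ and choosing one of the five types of root subtrees in each copy of $E$, we obtain $5^m$ subtrees. In each of them, $Q$ is the only longest path, because $E$ has height $2$ while $Q$ continues for at least $3$ edges on both sides of every selected vertex. An isomorphism between two of these subtrees therefore either reverses $Q$ or fixes it pointwise, and in the latter case all $m$ choices agree. Rooting the tree at an end of $Q$, we get $R_n \geq 5^m$. Since two reversals cancel, no three of the subtrees are isomorphic as unrooted trees, so $S_n \geq 5^m/2$.

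\item[2.] Root a tree $T$ of order $n \geq 2$ at a leaf $v$. Every subtree is either a root subtree or a subtree of the tree $T-v$. Hence $S_n \leq R_n + S_{n-1}$, and the claim follows from $S_1 = R_1$.

\item[3.] Suppose that $T$ is a rooted tree of least order $n$ with $\nr(T) > \lambda^n$.

\medskip\noindent
\textbf{Step 1: every branch of $T$ is $P_1$, $P_2$ or $E$.}
Let $B$ be any other branch, and put $b = |B| \geq 3$. It suffices to find a root subtree $C \neq B$ of $B$ with
\begin{equation}\label{eq:slack}
\nr(B) - \nr(C) \leq \lambda^b - \lambda^{|C|},
\end{equation}
for then \eqref{eq:prune} and the minimality of $T$ give the contradiction
$$\nr(T) \leq \lambda^{n-b+|C|} + \bigl(\lambda^b - \lambda^{|C|}\bigr)\lambda^{n-b} = \lambda^n.$$

If $B$ contains $E$ as a root subtree, take $C = E$. Then \eqref{eq:slack} holds because $\nr(E) = \lambda^4$ and, by minimality, $\nr(B) \leq \lambda^b$.

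Otherwise take $C = P_2$. For $b=3$ we have $\nr(B) = 3$, and \eqref{eq:slack} is the true inequality $1 \leq \lambda^3 - \lambda^2$. Let $b \geq 4$. As $B$ does not contain $E$ as a root subtree, its root has only one child, or all children of its root are leaves. In the first case delete the root (making its child the new root), and in the second delete a leaf. This lowers $\nr$ by exactly one, so by minimality
$$\nr(B) - 2 \leq \lambda^{b-1} - 1 < \lambda^b - \lambda^2,$$
where we used $\lambda^b - \lambda^{b-1} \geq \lambda^4 - \lambda^3 > \lambda^2 - 1$. This is \eqref{eq:slack} again.

\medskip\noindent
\textbf{Step 2: at most one branch of $T$ differs from $P_1$.}
Let $x$, $y$, $z$ be the numbers of branches $P_1$, $P_2$, $E$. If $z = 0$, then $\nr(T) = N(x,y)$. If $z = 1$, then \eqref{eq:prune} with $B = E$ and $C = P_2$ gives
\begin{equation}\label{eq:oneE}
\nr(T) \leq N(x,y+1) + 3N(x,y).
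\end{equation}
Now suppose that $y+z \geq 2$. In each of the three possible cases, minimality gives a contradiction.
\begin{itemize}
\item If $z = 0$ and $y \geq 2$, then \eqref{eq:double} yields $\nr(T) \leq 2N(x,y-1) \leq 2\lambda^{n-2} < \lambda^n$.
\item If $z = 1$ and $y \geq 1$, then \eqref{eq:double} and \eqref{eq:oneE} yield $\nr(T) \leq 5N(x,y) \leq 5\lambda^{n-4} = \lambda^n$.
\item If $z \geq 2$, fix two branches $E$. A root subtree meets each of them in one of six types, counting the empty one. Its own type is determined by this unordered pair and by the type of its remaining part. Hence $\nr(T) \leq \binom72 \lambda^{n-8} = 21\lambda^{n-8} < \lambda^n$.
\end{itemize}

\medskip\noindent
\textbf{Step 3: conclusion.}
We are left with $(y,z) = (0,0)$, $(1,0)$ or $(0,1)$, where $n$ equals $x+1$, $x+3$ or $x+5$ respectively. By the formula for $N$ and \eqref{eq:oneE}, $\nr(T)$ is at most $x+1$, $2x+3$ or $5x+6$ respectively. Thus
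$$\nr(T) \leq \max\{n,\ 2n-3,\ 5n-19\}.$$
For $n = 1,\ldots,6$, this maximum is $1,2,3,5,7,11$, which is $\lfloor \lambda^n \rfloor$. From $n=6$ on, it grows by $5$ at each step, whereas $\lambda^n$ grows by at least $\lambda^7 - \lambda^6 > 5$. So $\nr(T) \leq \lambda^n$, a final contradiction. \qedhere
\end{enumerate}
\end{proof}

The theorem of Czabarka, Sz\'ekely and Wagner is now at hand.

\begin{theo}
Each of $S_n$ and $R_n$ is $\Theta(5^{n/4})$.
\end{theo}

\begin{proof}
Since $\lambda/(\lambda-1) < 4$, Proposition~\ref{prop:main} gives
\[
\lambda^{n-9} \leq R_n \leq \lambda^n \qquad \text{and} \qquad \tfrac12 \lambda^{n-9} \leq S_n \leq \sum_{k=1}^n \lambda^k < 4\lambda^n. \qedhere
\]
\end{proof}

\begin{rem}
Call $\lambda^{|B|} - \nr(B)$ the \emph{slack} of $B$. Condition \eqref{eq:slack} says that $C$ has no more slack than $B$. Deleting a branch amounts to comparing it with the empty tree, whose slack is $1$, and the ten exceptional trees of \cite{csw} are the rooted trees of slack less than $1$. Pruning lets us compare with $P_2$ and $E$ instead, whose slacks are $\sqrt5 - 2$ and $0$. In effect, Step~1 bounds $\nr(T)/\lambda^{|T|}$ by a convex combination of the same ratios for two smaller trees. Domination by convex combinations also underlies Rote's computer-assisted bound for minimal dominating sets in trees \cite{rote}.
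\end{rem}

\begin{rem}
Part 3 of Proposition~\ref{prop:main} is exactly the rooted bound of \cite{csw}, while in parts 1 and 2 we have given up constant factors for brevity. A finer construction and a centroid argument in \cite{csw} yield $2 \cdot 5^{n/4-2} \leq S_n \leq R_n + 3 \cdot 2^{n/2-1}$. Those two arguments use no computer, so together with part 3 they give the explicit bounds of that paper by hand as well. The question raised there of whether $5^{-n/4} S_n$ converges is not addressed by our proof.
\end{rem}

\end{document}
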